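\documentclass[12pt]{amsart}
\numberwithin{equation}{section}

\usepackage{mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dima}{\dim_{\mathrm{A}}}
\newcommand{\iii}{\mathbf{i}}
\newcommand{\jjj}{\mathbf{j}}
\newcommand{\kkk}{\mathbf{k}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Typical pointwise Assouad dimension]{A short proof of exact dimensionality for the pointwise Assouad dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Anttila's theorem that, for a quasi-Bernoulli measure on a strongly separated self-conformal set, the pointwise Assouad dimension is almost everywhere equal to the global Assouad dimension, and that this value is finite. The proof moves a pair of concentric balls to a typical point by a single map of the system, and it needs neither the doubling property nor ergodic theory. We also deduce a formula for the dimension in terms of periodic points, and adapt the argument to self-similar sets with the open set condition.
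\end{abstract}

\maketitle

\section{Introduction}
The Assouad dimension of a measure records how fast the mass of a ball can drop when the ball is shrunk, at the worst location and between the worst pair of scales; see \cite{F,FH,KLV}. Let $\mu$ be a finite Borel measure with support $F$, and consider the inequality
\begin{equation}\label{eq:def}
    \frac{\mu(B(x,R))}{\mu(B(x,r))}\leq M\left(\frac{R}{r}\right)^s\qquad\text{for all }0<r<R.
\end{equation}
The \emph{Assouad dimension} $\dima\mu$ is the infimum of those $s>0$ for which (\ref{eq:def}) holds at all $x\in F$ with a common constant $M$. The \emph{pointwise Assouad dimension} $\dima(\mu,x)$ is the infimum of those $s>0$ for which it holds at the given point $x$ with some $M$. The latter notion is due to Anttila \cite{An}, and an equivalent exponent appears in \cite{BBL}. Trivially $\dima(\mu,x)\leq\dima\mu$, and in general the inequality may be strict at every point. The main theorem of Anttila's paper, \cite[Theorem 4.1]{An}, says that quasi-Bernoulli measures on strongly separated self-conformal sets satisfy
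\begin{equation}\label{eq:exact}
    \dima(\mu,x)=\dima\mu<\infty\qquad\text{for $\mu$-almost every }x.
\end{equation}

The original proof first shows that $\mu$ is doubling. It then uses doubling to convert a nearly extremal pair of balls into a pair of cylinders, finds the word connecting these cylinders in the coding of a typical point, converts back to balls, and compares the old and new radii by a chain rule estimate. That a typical coding contains every finite word is derived from Birkhoff's theorem and the existence of an equivalent ergodic measure \cite{Heur}.

Our observation is that no conversion is needed. A typical point $x$ can be written as $\varphi_\iii(z)$, where $\varphi_\iii$ is a composition of the defining maps and $z$ is as close as we wish to any given point $y$. Up to uniform constants, $\varphi_\iii$ multiplies all distances by one factor and all masses by another, and both factors cancel in (\ref{eq:def}). So the inequality at $x$ implies the inequality at $y$, with a constant that does not depend on $y$.

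We keep from \cite{An} the choice of typical points, namely those whose coding contains every finite word. Anttila and Suomala \cite{AS} describe the pointwise Assouad dimension of Bernoulli measures at every point in terms of subwords. For sets rather than measures, K\"aenm\"aki and Rutar \cite{KR} use self-embeddings to copy nearly extremal configurations to a single point, which is close in spirit to our argument. The distortion estimate we need is classical, see e.g.\ \cite{MU}, and we include its proof.

\subsection{Main results and the structure of the paper}
Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:qb} we prove (\ref{eq:exact}) in full generality, as Theorem \ref{thm:main}, using nothing beyond calculus and basic measure theory. The next two sections are applications and play no part in that proof. Section \ref{sec:place} gives a formula for $\dima\mu$, which covers measures with place dependent probabilities, and Section \ref{sec:osc} treats self-similar sets with the open set condition.

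\section{Preliminaries}\label{sec:prelim}
We write $A\lesssim B$ if $A\leq cB$ for a constant $c$ that does not depend on the words, points and radii involved, and $A\approx B$ if $A\lesssim B\lesssim A$.

Let $\Lambda$ be a finite alphabet, $\Sigma=\Lambda^\N$, and let $\Sigma_*$ be the set of finite words, including the empty one. The length of $\iii\in\Sigma_*$ is $|\iii|$, and the \emph{cylinder} $[\iii]\subset\Sigma$ consists of the sequences beginning with $\iii$.

Let $\Omega\subset\R^d$ be open and $X\subset\Omega$ compact. A \emph{self-conformal system} consists of injective $C^{1+\varepsilon}$ maps $\varphi_i\colon\Omega\to\Omega$, $i\in\Lambda$, such that every derivative $\varphi_i'(x)$ is an invertible similarity, and each $\varphi_i$ maps $X$ into itself as a contraction. Let $0<\lambda<1$ be a common Lipschitz constant on $X$. The \emph{self-conformal set} is the non-empty compact set $F\subset X$ with $F=\bigcup_i\varphi_i(F)$. Everything below is trivial if $F$ is a point, so we rescale to have $\diam F=1$. All balls are closed balls of the metric space $F$. For $\iii=i_1\cdots i_n$ put
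\begin{equation*}
    \varphi_\iii=\varphi_{i_1}\circ\cdots\circ\varphi_{i_n},\qquad F_\iii=\varphi_\iii(F),\qquad \ell_\iii=\diam F_\iii\in(0,\lambda^n].
\end{equation*}
We call $F_\iii$ a \emph{piece} of level $n$, and the sets $F_{\iii i}$, $i\in\Lambda$, its \emph{children}. The coding map $\pi\colon\Sigma\to F$ is determined by $\pi([\iii])=F_\iii$. The \emph{strong separation condition (SSC)} means that the pieces of level one are disjoint, and in that case $\pi$ is a homeomorphism.

For a Borel probability measure $\nu$ on $\Sigma$ write $m_\iii=\nu([\iii])$. We say that $\nu$, as well as its projection $\mu=\pi_*\nu$, is \emph{quasi-Bernoulli} if there is $C\geq1$ with
\begin{equation}\label{eq:qb}
    C^{-1}m_\iii m_\jjj\leq m_{\iii\jjj}\leq Cm_\iii m_\jjj\qquad\text{for all }\iii,\jjj\in\Sigma_*.
\end{equation}
We always assume that every $m_\iii$ is positive. Under the SSC we have $m_\iii=\mu(F_\iii)$, so this just says that $\mu$ is fully supported on $F$. Finally, $\NN\subset\Sigma$ is the set of sequences in which every finite word occurs as a block of consecutive letters.

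\section{Quasi-Bernoulli measures on self-conformal sets}\label{sec:qb}
This section is devoted to the following theorem.

\begin{thm}[Anttila]\label{thm:main}
Let $F$ be a self-conformal set with the SSC, and let $\mu$ be a quasi-Bernoulli measure with support $F$. Then
\begin{equation*}
    \dima(\mu,x)=\dima\mu<\infty
\end{equation*}
for every $x\in\pi(\NN)$, and in particular for $\mu$-almost every $x\in F$.
\end{thm}

We first record how $\varphi_\iii$ scales distances and masses.

\subsection{Self-conformal sets}
\begin{lemma}\label{lemma:dist}
Under the SSC there is $K\geq1$ such that for all $\iii\in\Sigma_*$,
\begin{enumerate}
    \item $K^{-1}\ell_\iii|y-z|\leq|\varphi_\iii(y)-\varphi_\iii(z)|\leq K\ell_\iii|y-z|$ for all $y,z\in F$,
    \item distinct children of $F_\iii$ are at distance at least $\ell_\iii/K$ from each other, and $\dist(F_\iii,F\setminus F_\iii)\geq\ell_\iii/K$.
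\end{enumerate}
\end{lemma}
\begin{proof}
For a letter $i$ and distinct $y,z\in F$ we have
\begin{equation*}
    \left|\log\frac{|\varphi_i(y)-\varphi_i(z)|}{|\varphi_i'(z)|\,|y-z|}\right|\lesssim|y-z|^\varepsilon.
\end{equation*}
This follows from Taylor's formula and conformality when $|y-z|$ is small, and from injectivity and compactness otherwise. Apply it to each letter of $\iii$ in turn, starting from the last. After $k$ letters the two points are within $\lambda^k$ of each other, and $\sum_k\lambda^{k\varepsilon}<\infty$, so the chain rule gives
\begin{equation*}
    |\varphi_\iii(y)-\varphi_\iii(z)|\approx|\varphi_\iii'(z)|\,|y-z|.
\end{equation*}
Taking the supremum over $y$ shows that
\begin{equation}\label{eq:deriv}
    \ell_\iii\approx|\varphi_\iii'(z)|\qquad\text{for all }z\in F,
\end{equation}
and (1) follows. The pieces of level one are at positive distance from each other, so (1) gives the first claim of (2) after enlarging $K$. The second claim follows from the first, since a point of $F_\iii$ and a point of $F\setminus F_\iii$ lie in distinct children of a piece containing $F_\iii$.
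\end{proof}

\subsection{Quasi-Bernoulli measures}
A closed set $E\subset\Sigma$ is a decreasing intersection of finite disjoint unions of cylinders. Hence (\ref{eq:qb}) extends to $C^{-1}m_\iii\nu(E)\leq\nu(\iii E)\leq Cm_\iii\nu(E)$, where $\iii E=\{\iii\omega\colon\omega\in E\}$. Under the SSC this reads
\begin{equation}\label{eq:mass}
    C^{-1}m_\iii\,\mu(A)\leq\mu(\varphi_\iii(A))\leq Cm_\iii\,\mu(A)\qquad\text{for closed }A\subset F.
\end{equation}

\begin{lemma}\label{lemma:typical}
$\nu(\NN)=1$.
\end{lemma}
\begin{proof}
Fix a non-empty word $\jjj$ and cut each sequence into blocks of length $|\jjj|$. Since $\nu([\iii]\setminus[\iii\jjj])\leq(1-m_\jjj/C)m_\iii$ for every $\iii$, the probability that the first $n$ blocks all differ from $\jjj$ is at most $(1-m_\jjj/C)^n$, which tends to $0$. There are only countably many $\jjj$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
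\emph{Equality.} Let $x\in\pi(\NN)$ and suppose that (\ref{eq:def}) holds at $x$ for some $s$ and $M$. Let $y\in F$ and $0<r<R$. We may assume that $r<1$, as otherwise $B(y,r)=F$. The coding of $x$ contains every initial segment of the coding of $y$, so $x=\varphi_\iii(z)$ for some $\iii\in\Sigma_*$ and $z\in B(y,r/2)$. By Lemma \ref{lemma:dist},
\begin{equation*}
    \varphi_\iii(B(y,R))\subset B(x,2K\ell_\iii R)\qquad\text{and}\qquad\varphi_\iii(B(y,r))\supset B(x,\ell_\iii r/(2K)).
\end{equation*}
For the second inclusion, note that the ball on the right lies in $F_\iii$ by (2), and hence in $\varphi_\iii(B(z,r/2))$ by (1). Now (\ref{eq:mass}) gives
\begin{equation}\label{eq:key}
    \frac{\mu(B(y,R))}{\mu(B(y,r))}\leq C^2\frac{\mu(B(x,2K\ell_\iii R))}{\mu(B(x,\ell_\iii r/(2K)))}\leq C^2M(4K^2)^s\left(\frac{R}{r}\right)^s.
\end{equation}
The constant does not depend on $y$, so $\dima\mu\leq s$. Thus $\dima\mu=\dima(\mu,x)$. By Lemma \ref{lemma:typical}, this holds almost everywhere.

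\emph{Finiteness.} Let $x\in F$ and $0<r<R$. Let $F_\iii$ be the smallest piece containing $B(x,R)$, which exists as $F$ has no isolated points, and write $x=\varphi_\iii(z)$. The ball meets a child of $F_\iii$ not containing $x$, so $\ell_\iii\leq KR$ by Lemma \ref{lemma:dist}(2). For $t=r/(K^2R)<1$ we therefore have $\varphi_\iii(B(z,t))\subset B(x,r)$, and by (\ref{eq:mass}),
\begin{equation}\label{eq:finite}
    \frac{\mu(B(x,R))}{\mu(B(x,r))}\leq\frac{m_\iii}{\mu(\varphi_\iii(B(z,t)))}\leq\frac{C}{\mu(B(z,t))}.
\end{equation}
Put $p=C^{-1}\min_{i\in\Lambda}m_i$ and $s=\log p/\log\lambda$. By (\ref{eq:qb}), every piece of level $n$ has mass at least $p^n$. If $\lambda^n<t\leq\lambda^{n-1}$, then $B(z,t)$ contains such a piece, so $\mu(B(z,t))\geq p^n\geq pt^s$. Hence (\ref{eq:finite}) gives $\dima\mu\leq s<\infty$.
\end{proof}

\section{Measures with place dependent probabilities}\label{sec:place}
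Estimate (\ref{eq:finite}) also identifies the dimension. Let $F$ and $\mu$ be as in Theorem \ref{thm:main}. For a non-empty word $\iii$, let $x_\iii\in F$ be the fixed point of $\varphi_\iii$, let $\iii^k$ denote $\iii$ repeated $k$ times, and put
\begin{equation*}
    \rho_\iii=|\varphi_\iii'(x_\iii)|,\qquad P_\iii=\lim_{k\to\infty}(m_{\iii^k})^{1/k}.
\end{equation*}
The sequence $Cm_{\iii^k}$ is submultiplicative, so the limit exists and $P_\iii\leq Cm_\iii$. By (\ref{eq:deriv}) we have $\ell_{\iii^k}\approx\rho_\iii^k$, and in particular $\rho_\iii<1$.

\begin{thm}\label{thm:formula}
In the setting of Theorem \ref{thm:main},
\begin{equation*}
    \dima\mu=\sup_{|\iii|\geq1}\frac{\log P_\iii}{\log\rho_\iii}.
\end{equation*}
\end{thm}
\begin{proof}
Call the supremum $s$. If $\alpha>\dima\mu$, then Lemma \ref{lemma:dist}(2) and (\ref{eq:def}) with $R=1$ give $m_{\iii^k}\geq\mu(B(x_\iii,\ell_{\iii^k}/(2K)))\gtrsim\rho_\iii^{k\alpha}$. So $P_\iii\geq\rho_\iii^\alpha$, and hence $s\leq\dima\mu$.

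Conversely, $Cm_\iii\geq P_\iii\geq\rho_\iii^s\approx\ell_\iii^s$ for every non-empty $\iii$. By Lemma \ref{lemma:dist}(1), a piece and its children have comparable diameters, so every ball $B(z,t)$ with $t<1$ contains a piece with $\ell_\iii\approx t$. Thus $\mu(B(z,t))\gtrsim t^s$, and (\ref{eq:finite}) gives $\dima\mu\leq s$.
\end{proof}

Now let $p_i\colon X\to(0,1)$ be H\"older continuous functions with $\sum_ip_i\equiv1$. A probability measure $\mu$ on $F$ is \emph{invariant} for these probabilities if
\begin{equation}\label{eq:inv}
    \mu(A)=\sum_{i\in\Lambda}\int_{\varphi_i^{-1}(A)}p_i\,d\mu\qquad\text{for all Borel sets }A.
\end{equation}
Extend the weights to words by the rule $p_{\iii\jjj}(z)=p_\iii(\varphi_\jjj(z))\,p_\jjj(z)$.

\begin{cor}
If $F$ is a self-conformal set with the SSC and $\mu$ satisfies \textup{(\ref{eq:inv})}, then for $\mu$-almost every $x$,
\begin{equation*}
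    \dima(\mu,x)=\dima\mu=\sup_{|\iii|\geq1}\frac{\log p_\iii(x_\iii)}{\log|\varphi_\iii'(x_\iii)|}.
\end{equation*}
\end{cor}
\begin{proof}
Iterating (\ref{eq:inv}) and using the SSC gives $\mu(F_\iii)=\int p_\iii\,d\mu$. Each $\log p_i$ is H\"older continuous, so summing a geometric series as in Lemma \ref{lemma:dist} shows that $p_\iii(y)\approx p_\iii(z)$ for $y,z\in F$. Hence $\mu(F_\iii)\approx p_\iii(z)$ for all $z\in F$. It follows that $\mu$ is quasi-Bernoulli and that $P_\iii=p_\iii(x_\iii)$, so Theorems \ref{thm:main} and \ref{thm:formula} apply.
\end{proof}

This is the formula of \cite[Theorem 5.3]{An}, with each weight $p_i$ evaluated at the point of the periodic orbit to which $\varphi_i$ is applied, as (\ref{eq:inv}) requires.

\section{Self-similar sets and the open set condition}\label{sec:osc}
Suppose now that the maps $\varphi_i$ are similarities of $\R^d$, so that $\ell_\iii$ is the ratio of $\varphi_\iii$. The \emph{open set condition (OSC)} asks for a non-empty open set $U$ whose images $\varphi_i(U)$ are disjoint subsets of $U$. We use the theorem of Schief \cite{S} that $U$ can then be chosen to intersect $F$. Since the argument for (\ref{eq:key}) does not involve doubling, it carries over to this setting, where $\mu$ need not be doubling. For self-similar measures the result is known, by \cite[Theorem 6.1]{An} in the doubling case and by \cite{AS} otherwise.

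\begin{thm}
Let $\mu$ be a quasi-Bernoulli measure on a self-similar set $F$ with the OSC. Then $\dima(\mu,x)=\dima\mu\in[0,\infty]$ for every $x\in\pi(\NN)$, and in particular for $\mu$-almost every $x\in F$.
\end{thm}
\begin{proof}
Fix a word $\kkk$ and $0<\eta<1$ such that $U$ contains the closed $\eta$-neighbourhood of $F_\kkk$. Since $F\subset\overline U$, the open set $\varphi_\iii(U)$ meets no piece of level $|\iii|$ with a word different from $\iii$. Therefore
\begin{equation}\label{eq:interior}
    \mu(B(x,\eta\ell_\iii))\leq m_\iii\qquad\text{for all }\iii\in\Sigma_*\text{ and }x\in F_{\iii\kkk}.
\end{equation}
Also, the lower bound in (\ref{eq:mass}) needs no separation, because $\iii\,\pi^{-1}(A)\subset\pi^{-1}(\varphi_\iii(A))$.

Let $x\in\pi(\NN)$ satisfy (\ref{eq:def}), and let $y\in F$ and $0<r<R$ with $r<1$. Put $a=\min_{i\in\Lambda}\ell_i$ and choose $\jjj$ with $y\in F_\jjj$ and $ar\leq\ell_\jjj\leq r$. Then $m_\jjj\leq\mu(B(y,r))$, and $x\in F_{\iii\jjj\kkk}$ for some $\iii$. Using $\varphi_\iii(B(y,R))\subset B(x,2\ell_\iii R)$ and (\ref{eq:interior}), we get
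\begin{align*}
    \mu(B(x,2\ell_\iii R))&\geq C^{-1}m_\iii\,\mu(B(y,R)),\\
    \mu(B(x,\eta a\ell_\iii r))&\leq m_{\iii\jjj}\leq Cm_\iii\,\mu(B(y,r)).
\end{align*}
Dividing shows that (\ref{eq:def}) holds at $y$ with the constant $C^2M(2/(\eta a))^s$. So $\dima\mu\leq\dima(\mu,x)$, and Lemma \ref{lemma:typical} completes the proof.
\end{proof}

\section{Discussion}
Some separation is necessary for (\ref{eq:exact}). The maps $x\mapsto(x+i)/2$, $i=0,1,2$, with weights $(\frac14,\frac12,\frac14)$ generate the measure with density $1-|1-x|$ on $[0,2]$. Its pointwise Assouad dimension is $1$ at interior points and $2$ at the endpoints.

Our argument also depends on $\varphi_\iii$ scaling all directions alike. It therefore does not apply to Anttila's separate result on Bedford--McMullen sponges \cite[Theorem 6.4]{An}, where the position of a word in the coding matters, and not only its occurrence.

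\end{document}
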